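\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Continuity of attractors of parabolic equations with nonlinear boundary conditions and rapidly varying boundaries. Necessary and sufficient conditions}
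\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the perturbations of the domain under which the attractors of reaction-diffusion equations with nonlinear boundary conditions behave continuously. Given the convergence of the domains and of their surface measures, the attractors converge for all nonlinearities if and only if a single number, the energy of a linear elliptic problem, converges. No uniform trace inequality, extension operator or spectral convergence is assumed, and the limit boundary condition may be of Robin, Dirichlet or mixed type. For oscillating graphs, the uniform Lipschitz bound required by Arag\~ao, Arrieta and Bruschi can be dropped if the boundary nonlinearity is dissipative. For general bounded nonlinearities it can be replaced by an $L^p$ bound on the slopes precisely when $p\geq2$ in dimension $N\geq3$, and $p>3/2$ in the plane. Lower semicontinuity is proved by a topological argument, under a condition weaker than hyperbolicity.

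\vspace{0.2cm}
\noindent\textit{keywords}: parabolic equation; nonlinear boundary conditions; varying boundary; non-Lipschitz deformation; continuity of attractors.
\end{abstract}

\section{Introduction}

We study the long time behavior of the solutions of
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\Delta u+u=f(x,u),&\hbox{in }\Omega_\eps\times(0,\infty)\\[2pt]
\dfrac{\partial u}{\partial n}=g(x,u),&\hbox{on }\partial\Omega_\eps\times(0,\infty),
\end{array}\right.
\end{equation}
where the sets $\Omega_\eps\subset\R^N$, $N\geq2$, approach a set $\Omega\equiv\Omega_0$ as $\eps\to0$, while their boundaries may oscillate wildly. The expected limit is
\begin{equation}\label{P0}
\left\{\begin{array}{ll}
u_t-\Delta u+u=f(x,u),&\hbox{in }\Omega\times(0,\infty)\\[2pt]
\dfrac{\partial u}{\partial n}=\gamma(x)g(x,u),&\hbox{on }(\partial\Omega\setminus\Gamma)\times(0,\infty)\\[6pt]
u=0,&\hbox{on }\Gamma\times(0,\infty).
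\end{array}\right.
\end{equation}
Here $\gamma$ is the limit density of the surface measure $\sigma_\eps$ of $\partial\Omega_\eps$, and $\Gamma$ is a closed, possibly empty, part of $\partial\Omega$ on which this density is regarded as infinite.

Arag\~ao, Arrieta and Bruschi \cite[Theorem 1.3]{AAB} treated boundaries which, in local charts, are graphs of \emph{uniformly Lipschitz} functions tending to zero, with an extra hypothesis for perturbations that are not exterior. In that case $\Gamma=\emptyset$. They proved that the attractors are upper semicontinuous in $H^1$, and lower semicontinuous if all equilibria of \eqref{P0} are hyperbolic. Our aim is to determine exactly which perturbations have this property.

\medskip
We compare functions as in \cite{AAB}. Let $P$ be an extension operator from $\Omega$ to $\R^N$, bounded in $H^1$ and in all $L^p$, $1\leq p\leq\infty$, and let $E_\eps u=(Pu)_{|\Omega_\eps}$. For $Z=H^1$ or $L^1$, we say that $u_\eps$ $E$-converges to $u$ in $Z$ if $\|u_\eps-E_\eps u\|_{Z(\Omega_\eps)}\to0$.

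\begin{definition}\label{defconv}
The attractors $\A_\eps$ of \eqref{P} and $\A_0$ of \eqref{P0} are \emph{$E$-upper}, respectively \emph{$E$-lower}, \emph{semicontinuous} in $Z$ if, as $\eps\to0$,
$$
\sup_{y\in\A_\eps}\inf_{v\in\A_0}\|y-E_\eps v\|_{Z(\Omega_\eps)}\to0,\qquad\hbox{respectively}\qquad
\sup_{v\in\A_0}\inf_{y\in\A_\eps}\|y-E_\eps v\|_{Z(\Omega_\eps)}\to0 .
$$
We say that \emph{the attractors converge in $Z$} if they are $E$-upper semicontinuous and, in case \eqref{P0} satisfies condition {\bf(M)} of Subsection \ref{known}, also $E$-lower semicontinuous.
\end{definition}

Condition {\bf(M)} asks that the local unstable sets of \eqref{P0} be topological manifolds. It holds whenever all equilibria are hyperbolic. Thus convergence in $H^1$ contains the conclusion of \cite{AAB}.

Our criteria involve the two linear problems
\begin{equation}\label{tests}
\left\{\begin{array}{ll}-\Delta z_\eps+z_\eps=1,&\hbox{in }\Omega_\eps\\ \partial_nz_\eps=-z_\eps,&\hbox{on }\partial\Omega_\eps,\end{array}\right.
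\qquad
\left\{\begin{array}{ll}-\Delta w_\eps+w_\eps=0,&\hbox{in }\Omega_\eps\\ \partial_nw_\eps=1,&\hbox{on }\partial\Omega_\eps.\end{array}\right.
\end{equation}
Let $z_0$ and $w_0$ solve the corresponding stationary versions of \eqref{P0}; we use $w_\eps$ only when $\Gamma=\emptyset$. For $\eps\geq0$ put
$$
\mathcal R_\eps=\int_{\Omega_\eps}z_\eps,\qquad \mathcal N_\eps=\|w_\eps\|^2_{H^1(\Omega_\eps)}.
$$
The hypotheses are given in Subsections \ref{domains} and \ref{equations}. In short, {\bf(D)} is the convergence of the domains and {\bf(S)} is the convergence of the surface measures, which defines $\gamma$. A pair $(f,g)$ is \emph{admissible} if it is bounded with bounded derivatives in $u$. When $\Gamma=\emptyset$, it is \emph{dissipative} if moreover $ug(x,u)\leq0$ for large $|u|$.

\begin{theorem}\label{main}
Let $\{\Omega_\eps\}$ be bounded Lipschitz open sets satisfying {\bf(D)} and {\bf(S)}.

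\noindent(i) The attractors converge in $H^1$ for every dissipative pair if and only if $\mathcal R_\eps\to\mathcal R_0$.

\noindent(ii) If $\Gamma=\emptyset$, they converge in $L^1$ for every admissible pair if and only if $\mathcal R_\eps\to\mathcal R_0$.

\noindent(iii) If $\Gamma=\emptyset$, they converge in $H^1$ for every admissible pair if and only if $\mathcal N_\eps\to\mathcal N_0$.
\end{theorem}

In (ii) and (iii), hypothesis {\bf(S)} is itself necessary (Remark \ref{Snec}). The second theorem concerns the geometry of \cite{AAB}. Hypothesis {\bf(H)} says that $\partial\Omega_\eps$ is locally the graph of a function $\rho_{i,\eps}$ tending uniformly to zero. Hypothesis {\bf(F)} says that the area elements converge weakly in $L^1$ outside $\Gamma$ and diverge on $\Gamma$. Neither includes a uniform Lipschitz bound.

\begin{theorem}\label{graphs}
Assume {\bf(H)} and {\bf(F)}.

\noindent(i) The attractors converge in $H^1$ for every dissipative pair. If $\Gamma=\emptyset$, they converge in $L^1$ for every admissible pair.

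\noindent(ii) Let $\Gamma=\emptyset$ and $\sup_{i,\eps}\|\nabla\rho_{i,\eps}\|_{L^p}<\infty$, where $p\geq2$, or $N=2$ and $p>3/2$. Then the attractors converge in $H^1$ for every admissible pair.

\noindent(iii) For every other $p\geq1$, statement (ii) is false, even for smooth exterior perturbations with $\gamma=1$, $f=0$ and $g=1$.
\end{theorem}

The theorem of \cite{AAB} is contained in the case $p=\infty$ of (ii). Condition {\bf(M)} cannot be omitted (Example \ref{saddlenode}). We do not claim that it is necessary, and we give no rates of convergence.

\medskip
The usual proof of lower semicontinuity, due to Hale and Raugel \cite{HR} and adapted to varying spaces by Carvalho and Piskarev \cite{CP}, follows each equilibrium and its unstable manifold through the perturbation. It requires the convergence of the linearized problems, which may fail under our hypotheses (Example \ref{rooms}). We use only the convergence of solutions in $L^1$. If $\A_\eps$ avoided a point of an unstable manifold of \eqref{P0}, the perturbed flow would deform an essential map into a constant one. The monotonicity of the energy then improves $L^1$ convergence to $H^1$ convergence.

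\medskip
Among related works, Arrieta and Bruschi studied the equilibria of \eqref{P} for uniformly Lipschitz deformations \cite{AB0}, and for very rapid oscillations leading to a Dirichlet condition \cite{AB1}. The weight $\gamma$ and the Dirichlet limit appear earlier, for Robin problems, in Dancer and Daners \cite{DD}. See \cite{BGT,HRT} for the stability of linear problems on rough domains. Continuity of attractors for $C^1$ perturbations is proved in \cite{BP}. For $g=0$, Arrieta and Carvalho \cite{AC} obtain continuity from spectral convergence, and Pereira \cite{Per} has recently obtained upper semicontinuity in $H^s$, $s<1$, on uniform Jones domains. Lower semicontinuity for certain non-hyperbolic attractors is due to Kostin \cite{Kos}.

Three of our tools have well known origins. Testing a domain perturbation on one torsion problem comes from the theory of Dirichlet problems, see \cite{DG}. The use of truncations comes from the theory of equations with measure data \cite{BG}. The persistence of topological invariants of attractors is the basic principle of Conley index and shape theory \cite{Ryb,KR}; here we localize it at a point.

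\medskip
Section \ref{setting} contains the hypotheses and preliminary facts. In Section \ref{boundary} we derive the convergence of boundary integrals from the two criteria. Section \ref{L1} proves continuity of the attractors in $L^1$, and Section \ref{H1} completes the proof of Theorem \ref{main}. In Section \ref{geometry} we prove Theorem \ref{graphs} and give examples.

\section{General setting and preliminary results}\label{setting}

\subsection{The perturbation of the domain}\label{domains}

The sets $\Omega_\eps$, $0\leq\eps\leq\eps_0$, are bounded and open, with Lipschitz boundary, and their closures lie in a fixed open ball $\B$. They need not be connected, and no uniformity of the Lipschitz character is assumed. We fix a closed set $\Gamma\subset\partial\Omega$ and a function $0\leq\gamma\in L^q(\partial\Omega\setminus\Gamma)$, with $q>N-1$. We denote by $\sigma$ the surface measure of $\partial\Omega$, and by $\sigma_0$ the finite measure $\gamma\sigma$ on $\partial\Omega\setminus\Gamma$.

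\begin{description}
\item[(D)] Each compact subset of $\Omega$ lies in $\Omega_\eps$ for small $\eps$, and $|\Omega_\eps\setminus\Omega|\to0$.
\item[(S)] $\int\chi\,d\sigma_\eps\to\int\chi\,d\sigma_0$ for every $\chi\in C_c(\R^N\setminus\Gamma)$.
\end{description}

Hypothesis {\bf(D)} is in force throughout. We put $\D=C_c^\infty(\R^N\setminus\Gamma)$ and $H_\eps=H^1(\Omega_\eps)$ for $\eps>0$, and we let $H_0$ be the closure of $\D$ in $H^1(\Omega)$. The condition $u=0$ on $\Gamma$ means $u\in H_0$.

The following two hypotheses are used only in Theorem \ref{graphs}. Let $Q=(-1,1)^{N-1}$.

\begin{description}
\item[(H)] There are open sets $U_0,\dots,U_m$ covering every $\overline\Omega_\eps$, with $\overline U_0\subset\Omega_\eps$, bi-Lipschitz maps $\Phi_i$ of $Q\times(-1,1)$ onto $U_i$, and Lipschitz functions $\rho_{i,\eps}:Q\to(-1,1)$ converging uniformly to $\rho_{i,0}=0$, such that
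$$U_i\cap\Omega_\eps=\Phi_i(\{x_N<\rho_{i,\eps}(x')\}),\qquad i=1,\dots,m,\quad \eps\geq0.$$
\end{description}
Clearly {\bf(H)} implies {\bf(D)}. Let $\phi_{i,\eps}(x')=\Phi_i(x',\rho_{i,\eps}(x'))$, let $J_{i,\eps}$ be its $(N-1)$-dimensional Jacobian, and let $\Gamma_i=\phi_{i,0}^{-1}(\Gamma)$. Note that $J_{i,\eps}\leq C(1+|\nabla\rho_{i,\eps}|)$.
\begin{description}
\item[(F)] {\bf(i)} $J_{i,\eps}\to(\gamma\circ\phi_{i,0})J_{i,0}$ weakly in $L^1(K)$, for each compact $K\subset Q\setminus\Gamma_i$.

{\bf(ii)} $J_{i,\eps}\to\infty$ in measure on $\Gamma_i$, and $H_0=\{v\in H^1(\Omega):v=0\ \sigma\hbox{-a.e. on }\Gamma\}$.
\end{description}
The last equality is a regularity condition on $\Gamma$, which holds for instance for $\Gamma=\emptyset$ and $\Gamma=\partial\Omega$. When $\Gamma=\emptyset$, {\bf(F)} is just the weak convergence of the Jacobians assumed in \cite{AAB}.

\subsection{The equations and the nonlinearities}\label{equations}

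A pair $(f,g)$ is \emph{admissible} if $f,g,\partial_uf,\partial_ug$ are bounded and continuous on $\overline\B\times\R$. Up to a cut-off in $x$, this includes the nonlinearities of \cite{AAB}. An admissible pair is \emph{dissipative} if
\begin{itemize}
\item $ug(x,u)\leq0$ for $|u|$ large, uniformly in $x$;
\item there are an open set $O$, with $\Gamma\subset O\Subset\B$, and $\delta_0>0$ such that for $x\in\overline O$ we have $ug(x,u)<0$ if $u\neq0$, and $\partial_ug(x,u)\leq0$ if $|u|\leq\delta_0$.
\end{itemize}
If $\Gamma=\emptyset$ we take $O=\emptyset$, and the second condition is void. We always work in one of two cases:
\begin{center}
\emph{Case I}: the pair is dissipative.\qquad \emph{Case II}: $\Gamma=O=\emptyset$ and the pair is admissible.
\end{center}
Let $F,G$ be the primitives of $f,g$ in $u$ that vanish at $u=0$. In Case I, for each $M$,
\begin{equation}\label{Gbound}
0\leq-G(x,u)\leq C_M|ug(x,u)|,\qquad x\in\overline O,\ |u|\leq M.
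\end{equation}
This follows from monotonicity for $|u|\leq\delta_0$ and from compactness elsewhere.

Let $(\cdot,\cdot)_\eps$ and $\|\cdot\|_\eps$ be the inner product and the norm of $H^1(\Omega_\eps)$. For $\eps\geq0$, problems \eqref{P} and \eqref{P0} read
\begin{equation}\label{weak}
\langle u_t,\varphi\rangle+(u,\varphi)_\eps=\int_{\Omega_\eps}f(x,u)\varphi+\int g(x,u)\varphi\,d\sigma_\eps,\qquad\varphi\in H_\eps .
\end{equation}
With $a_\eps(u,v)=(u,v)_\eps+\int uv\,d\sigma_\eps$, the functions $z_\eps,w_\eps\in H_\eps$ are defined by
$$
a_\eps(z_\eps,\varphi)=\int_{\Omega_\eps}\varphi,\qquad (w_\eps,\varphi)_\eps=\int\varphi\,d\sigma_\eps,\qquad\varphi\in H_\eps .
$$
Since $q>N-1$, the form $a_0$ is an equivalent inner product on $H^1(\Omega)$. By the maximum principle, $0\leq z_\eps\leq1$ and $w_\eps\geq0$.

\subsection{Known results and the condition on the limit problem}\label{known}

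Fix $\eps\geq0$. For some $\alpha<1$, the trace maps $H^\alpha$ into $L^{2q/(q-1)}$ of the boundary. Hence the right hand side of \eqref{weak} is a bounded, globally Lipschitz, $C^1$ map from $H_\eps$ to the dual of $[L^2,H_\eps]_\alpha$. The standard theory \cite{Hen,Hal,ACB} gives the following facts, in which no uniformity in $\eps$ is claimed.
\begin{itemize}
\item For $y\in L^2(\Omega_\eps)$ there is a unique solution $S_\eps(t)y$ of \eqref{weak} in $C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H_\eps)$ with initial value $y$. It is jointly continuous in $(t,y)$ with values in $L^2$, and with values in $H_\eps$ for $t>0$.
\item The energy
$$V_\eps(u)=\tfrac12\|u\|_\eps^2-\int_{\Omega_\eps}F(x,u)-\int G(x,u)\,d\sigma_\eps$$
decreases strictly along solutions that are not equilibria.
\item There is a global attractor $\A_\eps$. It is compact in $H_\eps$, attracts the bounded sets of $L^2$, and is the union of the bounded complete trajectories. The limit sets of these trajectories consist of equilibria.
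\end{itemize}
We also use that weak solutions of the Neumann problem on a Lipschitz open set, with bounded interior data and boundary data in $L^q$, $q>N-1$, are H\"older continuous up to the boundary, with the corresponding estimate \cite[Proposition 3.6]{Nit}. In particular $w_0$ is bounded.

The \emph{critical values} are the values of $V_0$ at the equilibria of \eqref{P0}. For $a<c$ let
$$
\A^c=\{u(0):u\hbox{ is a complete trajectory in }\A_0\hbox{ with }V_0(u(t))\leq c\hbox{ for all }t\},
$$
$$
W(c,a)=\{y\in\A^c:V_0(y)>a\}.
$$
The set $\A^c$ is compact and forward invariant. Our condition is the following.
\begin{description}
\item[(M)] There are finitely many critical values, and for each critical value $c$ there is $a<c$ such that $W(c,a)$ is a topological manifold without boundary. Its components may have different dimensions, including zero.
\end{description}
Increasing $a$ replaces $W(c,a)$ by an open subset, so $a$ may be taken as close to $c$ as we wish.

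\begin{lemma}\label{hyp}
If every equilibrium of \eqref{P0} is hyperbolic, then {\bf(M)} holds.
\end{lemma}
\begin{proof}
The equilibria are isolated, hence finite in number. Let $e_1,\dots,e_l$ be those of energy $c$. By the unstable manifold theorem \cite[Theorem 5.2.1]{Hen}, backward solutions that stay in a small neighborhood of $e_j$ converge to $e_j$, and their final values form, near $e_j$, a finite dimensional manifold $W_j$. The $e_j$ are the only points of $\A^c$ with energy $c$. By compactness, $W(c,a)$ lies in arbitrarily small neighborhoods of them when $a$ is close to $c$. Each point of $W(c,a)$ has a backward trajectory in $W(c,a)$, which therefore stays near a single $e_j$. So $W(c,a)$ is the disjoint union of the open subsets $W_j\cap\{V_0>a\}$ of the manifolds $W_j$.
\end{proof}

\begin{remark}
Condition {\bf(M)} allows degenerate isolated minima of $V_0$. It also allows compact normally hyperbolic manifolds of equilibria, by the same proof with the invariant manifolds of \cite{BLZ}. This matters on a disc with rotationally invariant data, where a nonradial equilibrium is never hyperbolic.
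\end{remark}

\subsection{Invariant regions and convergence of functions}

For a large constant $M$, let $b_\eps=M$ in Case I and $b_\eps=M(1+w_\eps)$ in Case II. Put
$$\Y_\eps=\{y\in L^2(\Omega_\eps):|y|\leq b_\eps\}.$$

\begin{lemma}\label{barrier}
For $M$ large, independent of $\eps$, the set $\Y_\eps$ is forward invariant and contains $\A_\eps$. Moreover, $|y|\leq M$ for $y\in\A_0$.
\end{lemma}
\begin{proof}
Take $M\geq\sup|f|+\sup|g|$ and, in Case I, such that $ug\leq0$ for $|u|\geq M$. Testing \eqref{weak} with $v=(\pm u-b_\eps)^+$ gives $\frac12\frac d{dt}\int v^2+\|v\|_\eps^2\leq0$. So $v$ remains zero if it is zero initially, and it vanishes on bounded complete trajectories. Since $b_0$ is bounded, so is $\A_0$ in $L^\infty$, and we may enlarge $M$.
\end{proof}

Functions on $\Omega_\eps$ and their gradients are extended by zero to $\B$, and we write $X=L^1(\B)$. Given a sequence $\eps_n\to0$, we use the index $n$ in place of $\eps_n$. We write
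$$\varphi_n\wto\varphi\qquad\hbox{if}\qquad\sup_n\|\varphi_n\|_n<\infty\ \hbox{ and }\ \varphi_n\to\varphi\hbox{ in }X.$$
By {\bf(D)}, there are smooth sets $\Omega'\Subset\Omega$ such that $\Omega'\subset\Omega_n$ and $|\Omega_n\setminus\Omega'|$ is as small as we wish, for large $n$. Rellich's theorem in $\Omega'$ and the Cauchy--Schwarz inequality outside $\Omega'$ give the following.
\begin{itemize}
\item Each sequence with $\|\varphi_n\|_n$ bounded has a subsequence with $\varphi_n\wto\varphi$.
\item If $\varphi_n\wto\varphi$, then $\varphi\in H^1(\Omega)$ and $(\varphi_n,\nabla\varphi_n)\to(\varphi,\nabla\varphi)$ weakly in $L^2(\B)$.
\end{itemize}
Also $(E_n\varphi,\nabla E_n\varphi)\to(\varphi,\nabla\varphi)$ strongly in $L^2(\B)$, uniformly for $\varphi$ in compact subsets of $H^1(\Omega)$. Hence $E$-convergence in $L^1$ is convergence in $X$, and
\begin{equation}\label{strong}
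\varphi_n\hbox{ $E$-converges to $\varphi$ in }H^1\iff\varphi_n\wto\varphi\ \hbox{ and }\ \limsup\|\varphi_n\|_n\leq\|\varphi\|_0 .
\end{equation}
Finally, $T_ks=\max\{-k,\min\{k,s\}\}$ denotes truncation at height $k$.

\section{Convergence of the boundary integrals}\label{boundary}

We consider three properties, each required for all sequences $\eps_n\to0$ and all $\varphi_n\wto\varphi$.
\begin{description}
\item[(B1)] If $\sup\|\varphi_n\|_{L^\infty}<\infty$, then $\int\chi\varphi_n\,d\sigma_n\to\int\chi\varphi\,d\sigma_0$ for every $\chi\in C_c(\R^N\setminus\Gamma)$.
\item[(B2)] If $\sup\int\varphi_n^2\,d\sigma_n<\infty$, then $\varphi\in H_0$.
\item[(C)] $\Gamma=\emptyset$, and $\int\varphi_n\,d\sigma_n\to\int\varphi\,d\sigma_0$.
\end{description}
We write {\bf(B)} for {\bf(B1)} and {\bf(B2)} together. Taking $\varphi_n=1$ shows that {\bf(B1)} implies {\bf(S)}. Approximating $\chi$ by smooth functions shows that {\bf(C)} implies {\bf(B)}.

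\subsection{The Robin criterion}

\begin{lemma}\label{pos}
We have $z_0>0$ $\sigma$-a.e. on $\partial\Omega\setminus\Gamma$.
\end{lemma}
\begin{proof}
Let $\chi\in\D$, $0<\delta<1$ and $L=\log(z_0+\delta)$. Testing the equation of $z_0$ with $\chi^2/(z_0+\delta)$ and using Young's inequality, we get
$$
\int_\Omega\frac{\chi^2}{z_0+\delta}+\frac12\int_\Omega\chi^2|\nabla L|^2\leq2\int_\Omega|\nabla\chi|^2+\int_\Omega\chi^2+\int\chi^2d\sigma_0 .
$$
Since $L^2\leq C/(z_0+\delta)$, the functions $\chi^2L$ are bounded in $H^1(\Omega)$ as $\delta\to0$. Their traces are then bounded in $L^2(\sigma)$, and Fatou's lemma gives the result.
\end{proof}

\begin{proposition}\label{RB}
If {\bf(S)} holds and $\mathcal R_\eps\to\mathcal R_0$, then {\bf(B)} holds.
\end{proposition}
\begin{proof}
For $v\in\D$, {\bf(D)} and {\bf(S)} give
$$
a_\eps(v-z_\eps,v-z_\eps)=a_\eps(v,v)-2\int_{\Omega_\eps}v+\mathcal R_\eps\ \longrightarrow\ a_0(v-z_0,v-z_0).
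$$
Suppose that $\psi_n\wto\psi$, that $a_n(\psi_n,\psi_n)$ is bounded, and that $\ell(v)=\lim a_n(v,\psi_n)$ exists for all $v\in\D$. Since $a_n(z_n,\psi_n)=\int\psi_n$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{ell}
\Big|\ell(v)-\int_\Omega\psi\Big|\leq C\,a_0(v-z_0,v-z_0)^{1/2},\qquad v\in\D .
\end{equation}

\emph{Proof of} {\bf(B1)}. Let $\varphi_n\wto\varphi$ and $|\varphi_n|\leq k$. By {\bf(S)}, a subsequence of the measures $\varphi_n\sigma_n$ converges against $C_c(\R^N\setminus\Gamma)$ to a measure $\theta\sigma_0$, with $|\theta|\leq k$. For $\chi\in\D$ take $\psi_n=\chi\varphi_n$. Then $\ell(v)=(v,\chi\varphi)_0+\int v\chi\theta\,d\sigma_0$. Letting $v\to z_0$ in \eqref{ell}, we obtain
$$
(z_0,\chi\varphi)_0+\int z_0\chi\theta\,d\sigma_0=\int_\Omega\chi\varphi .
$$
As $\chi\varphi\in H_0$, the equation of $z_0$ gives the same identity with $\varphi$ in place of $\theta$. By Lemma \ref{pos}, $\theta=\varphi$ $\sigma_0$-a.e. The limit is thus independent of the subsequence.

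\emph{Proof of} {\bf(B2)}. Since $H_0$ is closed, it suffices to treat $T_k(\varphi_n^\pm)$. So let $0\leq\varphi_n\leq k$, and take $\psi_n=\varphi_n$. By {\bf(B1)}, $\ell(v)=a_0(v,\varphi)$, and \eqref{ell} gives $a_0(z_0,\varphi)=\int_\Omega\varphi$. Let $h$ be the $a_0$-orthogonal projection of $\varphi$ onto $H_0$. Since $\varphi\geq0$, approximating $h$ by elements of $\D$ shows that $(h-\varphi)^+\in H_0$. Thus $a_0(h-\varphi,(h-\varphi)^+)=0$, that is, $h\leq\varphi$. But
$$\int_\Omega h=a_0(z_0,h)=a_0(z_0,\varphi)=\int_\Omega\varphi ,$$
so $\varphi=h\in H_0$.
\end{proof}

\subsection{The Neumann criterion}

\begin{proposition}\label{NC}
Let $\Gamma=\emptyset$.

\noindent(i) If {\bf(S)} holds and $\mathcal N_\eps\to\mathcal N_0$, then {\bf(C)} holds.

\noindent(ii) If {\bf(C)} holds, then $w_n$ $E$-converges to $w_0$ in $H^1$.

\noindent(iii) If {\bf(B)} holds, then $w_n\to w_0$ in $X$ and $\|T_1(w_n-Pw_0)\|_n\to0$.
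\end{proposition}
\begin{proof}
(i) The norms $\|w_n\|_n$ are bounded, and $(w_n,v)_n\to(w_0,v)_0$ for $v\in\D$ by {\bf(S)}. So $w_n\wto w_0$, and $w_n$ $E$-converges by \eqref{strong}. Hence $\int\varphi_n\,d\sigma_n=(w_n,\varphi_n)_n\to(w_0,\varphi)_0=\int\varphi\,d\sigma_0$.

(ii) We have $\|w_n\|_n=\int(w_n/\|w_n\|_n)\,d\sigma_n$. Applying {\bf(C)} to subsequences, this is bounded. As in (i), $w_n\wto w_0$. Then $\|w_n\|_n^2=\int w_n\,d\sigma_n\to\int w_0\,d\sigma_0=\|w_0\|_0^2$.

(iii) Let $v_n=w_n-Pw_0$ and $\psi_n=T_1v_n$. Then
$$
\|\psi_n\|_n^2\leq\int_{\Omega_n}\big(|\nabla\psi_n|^2+v_n\psi_n\big)=(v_n,\psi_n)_n=\int\psi_n\,d\sigma_n-(Pw_0,\psi_n)_n .
$$
The total masses of the $\sigma_n$ are bounded, so $\|\psi_n\|_n$ is bounded. Along any subsequence with $\psi_n\wto\psi$, the right hand side tends to $\int\psi\,d\sigma_0-(w_0,\psi)_0=0$. Since $v_n\psi_n=\min\{v_n^2,|v_n|\}$, both assertions follow.
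\end{proof}

\subsection{Nonlinear boundary terms}

\begin{lemma}\label{nonlinear}
Assume {\bf(B)}. Let $I$ be a compact interval, $\Psi(t,x,s)$ a continuous function, and $\chi\in C_c(\R^N\setminus\Gamma)$. Let $u_n$ be bounded in $L^2(I;H_n)$, with $u_n\to u$ in $L^1(I\times\B)$. Suppose either that the $u_n$ are uniformly bounded, or that {\bf(C)} holds and $|\Psi|\leq C(1+|s|)$. Then
$$
\int_I\int\chi\Psi(t,x,u_n)\,d\sigma_n\,dt\to\int_I\int\chi\Psi(t,x,u)\,d\sigma_0\,dt .
$$
\end{lemma}
\begin{proof}
By {\bf(D)}, $u\in L^2(I;H^1(\Omega))$. In the first case we may assume that $\Psi$ is a polynomial, because the measures $|\chi|\sigma_n$ have bounded mass. Then {\bf(B1)} applies to $\varphi_n=\int_I\Psi(t,x,u_n)\,dt$.

In the second case, the first one applies to $T_{2k}u_n$. For $k\geq1$ we have
$$|\Psi(t,x,s)-\Psi(t,x,T_{2k}s)|\leq C(|s|-k)^+ .$$
By {\bf(C)}, $\int_I\int(|u_n|-k)^+d\sigma_n\,dt$ converges to $\int_I\int(|u|-k)^+d\sigma_0\,dt$, which tends to zero as $k\to\infty$.
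\end{proof}

\section{Continuity of the attractors in $L^1$}\label{L1}

In this section we assume {\bf(B)}, and we are in Case I or Case II.

\subsection{Convergence of solutions and upper semicontinuity}

\begin{proposition}\label{solutions}
Let $y_n\in\Y_n$ and $u_n(t)=S_n(t)y_n$.

\noindent(i) The sequence $u_n(1)$ is precompact in $X$.

\noindent(ii) If $y_n\to y$ in $X$, then $y\in\Y_0$ and $u_n\to S_0(\cdot)y$ in $C([0,T];X)$ for every $T>0$.
\end{proposition}
\begin{proof}
\emph{1. Compactness.} We have $|u_n|\leq b_n$, and $b_n\to b_0$ in $X$ by Proposition \ref{NC}(iii). The functions $b_n$ are nonnegative and subharmonic, so they are uniformly bounded on compact subsets of $\Omega$. For $\chi\in C_c^\infty(\Omega)$ and large $n$,
$$
(\partial_t-\Delta)(\chi u_n)=\chi(f(x,u_n)-u_n)+u_n\Delta\chi-2\operatorname{div}(u_n\nabla\chi)\quad\hbox{in }\R^N\times(0,T).
$$
By Duhamel's formula, $\chi u_n=e^{t\Delta}(\chi y_n)+r_n$, with $r_n$ bounded in a H\"older space on $\R^N\times[0,T]$. The integral of $b_n$ outside a large compact subset of $\Omega$ is small for all large $n$. The Arzel\`a--Ascoli theorem now gives (i). In the situation of (ii) it gives a subsequence converging in $C([0,T];X)$ to a function $u$ with $|u|\leq b_0$ and $u(0)=y$. It remains to show that $u$ solves \eqref{weak} with $\eps=0$.

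\emph{2. Energy bound.} In Case I, let $k=M$ and $\eta_n=1$. In Case II, let
$$k=M(2+\|Pw_0\|_{L^\infty}),\qquad\eta_n=1-\big(T_1(w_n-Pw_0)\big)^+ .$$
In both cases $0\leq\eta_n\leq1$, $|u|\leq k$, and $|u_n|\leq k$ wherever $\eta_n>0$. By Proposition \ref{NC}(iii) and {\bf(B1)},
\begin{equation}\label{eta}
\|1-\eta_n\|_n\to0,\qquad\int(1-\eta_n)\,d\sigma_n\to0 .
\end{equation}
We test \eqref{weak} with $T_ku_n$. Since $\|y_n\|_X$ and $\sigma_n(\overline\B\setminus O)$ are bounded, we obtain
\begin{equation}\label{energybound}
\int_0^T\|T_ku_n\|_n^2\,dt+\int_0^T\int_O|u_ng(x,u_n)|\,d\sigma_n\,dt\leq C .
\end{equation}
Hence $u\in L^2(0,T;H^1(\Omega))$, and $\nabla T_ku_n\to\nabla u$ weakly in $L^2((0,T)\times\B)$.

\emph{3. The condition on $\Gamma$.} This concerns only Case I. For $\delta>0$ we have $((\pm u_n-\delta)^+)^2\leq C_\delta|u_ng(x,u_n)|$ on $O$. By \eqref{energybound}, property {\bf(B2)} applies to $\int_I(\pm u_n-\delta)^+dt$, for every interval $I\subset[0,T]$. Thus $\int_I(\pm u-\delta)^+dt\in H_0$. Differentiating with respect to the interval and letting $\delta\to0$, we find that $u(t)\in H_0$ for a.e. $t$.

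\emph{4. The equation.} Let $\varphi\in C_c^\infty([0,T)\times(\R^N\setminus\Gamma))$. We test \eqref{weak} with $\eta_n\varphi$. By the choice of $\eta_n$, we may replace $u_n$ by $\tilde u_n=T_ku_n$ in every term:
\begin{multline*}
\int_0^T\!\!\int_{\Omega_n}\Big(-\tilde u_n\eta_n\varphi_t+\nabla\tilde u_n\cdot(\eta_n\nabla\varphi+\varphi\nabla\eta_n)+(\tilde u_n-f(x,\tilde u_n))\eta_n\varphi\Big)\\
=\int_{\Omega_n}\tilde u_n(0)\eta_n\varphi(0)+\int_0^T\!\!\int g(x,\tilde u_n)\eta_n\varphi\,d\sigma_n\,dt .
\end{multline*}
By \eqref{eta} and \eqref{energybound}, replacing $\eta_n$ by $1$ produces an error that tends to zero. The volume terms then converge, and so does the boundary term, by Lemma \ref{nonlinear}. By density, $u$ solves \eqref{weak} with $\eps=0$. By uniqueness, $u=S_0(\cdot)y$ and the whole sequence converges.
\end{proof}

\begin{corollary}\label{complete}
Let $u_n$ be solutions on $[-t_n,\infty)$ with values in $\Y_n$, where $t_n\to\infty$. Then a subsequence converges in $X$, locally uniformly in time, to a complete trajectory in $\A_0$. In particular, the attractors are $E$-upper semicontinuous in $L^1$.
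\end{corollary}
\begin{proof}
By Proposition \ref{solutions}(i) and a diagonal argument, we may assume that $u_n(-j)$ converges for each $j\in\mathbb N$. By Proposition \ref{solutions}(ii), the limit is a complete trajectory. It is bounded by $b_0$, so it lies in $\A_0$. The last assertion follows by applying this to complete trajectories in $\A_n\subset\Y_n$.
\end{proof}

\subsection{Lower semicontinuity}

Distances in this subsection are taken in $X$. The topologies of $X$ and $H^1$ agree on the compact set $\A_0$, so $V_0$ is continuous there for the distance of $X$. For $y\in\A_0$, let $\iota_ny$ be the restriction to $\Omega_n$ of the extension of $y$ by zero. Then $\iota_n:\A_0\to L^2(\Omega_n)$ is continuous. By Lemma \ref{barrier}, $\iota_ny\in\Y_n$, and $\iota_ny\to y$ in $X$ uniformly on $\A_0$.

Let $c$ be the only critical value in an interval $[a,c+\kappa]$, with $a<c$ and $\kappa>0$. Put
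$$K=\A^c,\qquad K'=\A^c\cap\{V_0\leq a\},\qquad W=K\setminus K'=W(c,a).$$
The sets $K$ and $K'$ are compact and forward invariant, and $K'$ may be empty.

\begin{lemma}\label{stable}
If $L$ is $K$ or $K'$ and is not empty, then
$$\sup_{t\geq0}\ \sup_{y\in L}\ \dist(S_n(t)\iota_ny,L)\to0 .$$
\end{lemma}
\begin{proof}
Take $\eta>0$ so small that $V_0\leq c+\kappa$ at the points of $\A_0$ within $\eta$ of $K$, and $V_0\leq(a+c)/2$ at those within $\eta$ of $K'$. Suppose that the assertion fails. After decreasing $\eta$ and passing to a subsequence, there are $y_n\in L$ and first times $t_n$ at which $u_n(t)=S_n(t)\iota_ny_n$ is at distance $\eta$ from $L$. Since $L$ is compact and forward invariant, Proposition \ref{solutions}(ii) implies $t_n\to\infty$.

By Corollary \ref{complete}, a subsequence of $u_n(t_n+\cdot)$ converges to a complete trajectory $u$ in $\A_0$. It satisfies $\dist(u(t),L)\leq\eta$ for $t\leq0$, with equality at $t=0$. The number $\sup_tV_0(u(t))=\lim_{t\to-\infty}V_0(u(t))$ is a critical value. By the choice of $\eta$, it is at most $c$ if $L=K$, and at most $a$ if $L=K'$. In both cases $u(0)\in L$, a contradiction.
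\end{proof}

\begin{proposition}\label{topological}
If $W$ is a topological manifold without boundary, then $\dist(v,\A_\eps)\to0$ for every $v\in W$.
\end{proposition}
\begin{proof}
Suppose not. Then there are $r>0$ and $\eps_n\to0$ with $\dist(v,\A_n)>2r$ and $\dist(v,K')>2r$. The closed set
$$Z=\{y\in X:\|y-v\|_X\geq r\}$$
contains the $r$-neighborhoods of $\A_n$ and of $K'$. Choose an open neighborhood $D$ of $v$ in $W$ that is disjoint from $Z$ and homeomorphic to some $\R^d$. Let
$$\pi:(K,K')\to(S^d,\infty),\qquad S^d=D\cup\{\infty\},$$
be the identity on $D$ and equal to $\infty$ on $K\setminus D$. This map is continuous.

\emph{1. The map $\pi$ is essential.} We use \v Cech cohomology with coefficients in $\mathbb Z_2$, see \cite[Chapter 6]{Spa}. Since $K$ and $K'$ are compact, $\check H^d(K,K')=H^d_c(W)$ and $\check H^d(S^d,\infty)=H^d_c(D)=\mathbb Z_2$. Under these identifications, $\pi^*$ is the natural map $H^d_c(D)\to H^d_c(W)$. By Poincar\'e duality on the component of $W$ containing $D$, it is injective. Hence $\pi$ is not homotopic, as a map of pairs, to the constant $\infty$.

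\emph{2. The perturbed flow provides such a homotopy.} Setting $\pi=\infty$ on $Z$, we get a continuous map on the closed set $K\cup Z$. By Tietze's theorem it has a continuous extension $\Pi:X\to\R^{d+1}$. The map $\tilde\pi=\Pi/|\Pi|$, with values in $S^d$, is defined on the open set $U=\{\Pi\neq0\}\supset K\cup Z$.

Join each $y\in K$ to $\iota_ny$ by a segment, and continue along the trajectory $S_n(t)\iota_ny$, $0\leq t\leq T$. By Lemma \ref{stable} we can fix $n$ so large that, for every $T$, all these paths lie in $U$ and those starting in $K'$ lie in $Z$. Composing them with $\tilde\pi$ gives a homotopy of maps $(K,K')\to(S^d,\infty)$, from $\pi$ to $y\mapsto\tilde\pi(S_n(T)\iota_ny)$. As $\A_n$ attracts the bounded set $\iota_nK$, we have $S_n(T)\iota_nK\subset Z$ for large $T$. The final map is then the constant $\infty$, contradicting step 1.
\end{proof}

\begin{corollary}\label{lower}
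If {\bf(M)} holds, the attractors are $E$-lower semicontinuous in $L^1$.
\end{corollary}
\begin{proof}
Let $u$ be a complete trajectory in $\A_0$, and let $c=\lim_{t\to-\infty}V_0(u(t))$. Choose $a$ as in {\bf(M)} and close to $c$. For large $t$ we have $u(-t)\in W(c,a)$, so Proposition \ref{topological} gives $y_n\in\A_n$ with $y_n\to u(-t)$. By Proposition \ref{solutions}(ii), the points $S_n(t)y_n\in\A_n$ converge to $u(0)$. Thus $\dist(v,\A_\eps)\to0$ for each $v\in\A_0$, and the convergence is uniform because $\A_0$ is compact.
\end{proof}

\section{$E$-continuity of the attractors in $H^1$}\label{H1}

We have no uniform bound on time derivatives at a given instant. We therefore prove the convergence of the energy in time average, and then use its monotonicity.

\begin{proposition}\label{upgrade}
Assume {\bf(B)} in Case I, or {\bf(C)} in Case II. If $y_n\in\A_n$ and $y_n\to y$ in $X$, then $y\in\A_0$ and $y_n$ $E$-converges to $y$ in $H^1$.
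\end{proposition}
\begin{proof}
It suffices to prove this along a subsequence. Let $u_n$ be complete trajectories in $\A_n$ with $u_n(0)=y_n$. By Corollary \ref{complete}, we may assume that they converge to a complete trajectory $u$ in $\A_0$ with $u(0)=y$. The bounds $b_n$ converge in $L^2(\B)$, by Proposition \ref{NC}(ii) in Case II. Hence $u_n\to u$ in $L^2(\B)$, locally uniformly in time.

Take $\chi\in C_c(\R^N\setminus\Gamma)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\overline\B\setminus O$. The number $\omega=\int(1-\chi)\,d\sigma_0$ can be made arbitrarily small. In Case II all terms containing $1-\chi$ vanish. We have
\begin{equation}\label{linear}
\int\chi|u_n(t)|\,d\sigma_n\leq C_\chi(1+\|u_n(t)\|_n).
\end{equation}
Indeed, in Case I the $u_n$ are uniformly bounded, and in Case II the integral equals $(w_n,|u_n(t)|)_n$.

Let $\tau>0$ and $I=[-\tau,0]$. Testing \eqref{weak} with $u_n$, we get
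\begin{multline}\label{identity}
\int_I\|u_n\|_n^2\,dt+\int_I\int(1-\chi)|u_ng(x,u_n)|\,d\sigma_n\,dt\\
=-\frac12\Big[\int_{\Omega_n}u_n^2\Big]_{-\tau}^0+\int_I\int_{\Omega_n}u_nf(x,u_n)+\int_I\int\chi u_ng(x,u_n)\,d\sigma_n\,dt .
\end{multline}
By \eqref{linear}, $u_n$ is bounded in $L^2(I;H_n)$. By Lemma \ref{nonlinear}, the right hand side converges to the same expression for $u$. That expression is at most $\int_I\|u\|_0^2\,dt+C\tau\omega$, by the identity \eqref{identity} for $u$. Here and below, $C$ is independent of $\chi$ and $\tau$. Since $\liminf\int_I\|u_n\|_n^2\geq\int_I\|u\|_0^2$, it follows that
$$
\limsup\int_I\|u_n\|_n^2\leq\int_I\|u\|_0^2+C\tau\omega,\qquad
\limsup\int_I\int(1-\chi)|u_ng(x,u_n)|\,d\sigma_n\,dt\leq C\tau\omega .
$$
We combine these bounds with \eqref{Gbound}, and with Lemma \ref{nonlinear} for $\Psi=G$, to obtain
$$\limsup\int_IV_n(u_n)\,dt\leq\int_IV_0(u)\,dt+C\tau\omega .$$
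The energies are nonincreasing, so $\limsup V_n(y_n)\leq V_0(u(-\tau))+C\omega$. Letting $\omega\to0$ and $\tau\to0$ gives $\limsup V_n(y_n)\leq V_0(y)$.

Finally, since $G\leq0$ on $O$,
$$
\tfrac12\|y_n\|_n^2\leq V_n(y_n)+\int_{\Omega_n}F(x,y_n)+\int\chi G(x,y_n)\,d\sigma_n .
$$
By \eqref{linear}, $\|y_n\|_n$ is bounded, so $y_n\wto y$. Lemma \ref{nonlinear}, applied to functions constant in time, gives $\limsup\|y_n\|_n^2\leq\|y\|_0^2+C\omega$. We let $\omega\to0$ and conclude by \eqref{strong}.
\end{proof}

\begin{corollary}\label{sufficient}
Under {\bf(B)}, the attractors converge in $H^1$ for every dissipative pair and, if $\Gamma=\emptyset$, in $L^1$ for every admissible pair. Under {\bf(C)}, they converge in $H^1$ for every admissible pair.
\end{corollary}
\begin{proof}
Convergence in $L^1$ is given by Corollaries \ref{complete} and \ref{lower}. In the other two cases, Corollary \ref{complete} and Proposition \ref{upgrade} show that every sequence $y_n\in\A_n$ has a subsequence that $E$-converges in $H^1$ to a point of $\A_0$. This is upper semicontinuity. Under {\bf(M)}, Corollary \ref{lower} and Proposition \ref{upgrade} show that each point of $\A_0$ is the $E$-limit in $H^1$ of points of $\A_n$. This gives lower semicontinuity, because $\A_0$ is compact and the $E_\eps$ are uniformly bounded.
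\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from Propositions \ref{RB} and \ref{NC}(i) and Corollary \ref{sufficient}.

For necessity in (i) and (ii), take $f=1$ and a smooth nonincreasing $g(u)$ that equals $-u$ on $[-1,1]$ and is constant for large $|u|$. This pair is dissipative. The energy is strictly convex and $z_\eps$ is an equilibrium, so $\A_\eps=\{z_\eps\}$ for all $\eps\geq0$. Upper semicontinuity in $L^1$ gives $\mathcal R_\eps\to\mathcal R_0$.

For (iii), take $f=0$ and $g=1$. Then $\A_\eps=\{w_\eps\}$, and upper semicontinuity in $H^1$ gives $\mathcal N_\eps\to\mathcal N_0$.
\end{proof}

\begin{remark}\label{Snec}
Let $\Gamma=\emptyset$, $f=0$ and $g=\chi(x)$ with $\chi$ continuous. The attractor is a single point $e_\eps$, and $\int_{\Omega_\eps}e_\eps=\int\chi\,d\sigma_\eps$. So {\bf(S)} is necessary for the convergence in (ii) and (iii). Note also that in all the necessity arguments the limit problem has a single, hyperbolic, equilibrium. Theorem \ref{main} therefore remains true if only pairs with hyperbolic equilibria are considered.
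\end{remark}

\section{Oscillating graphs and examples}\label{geometry}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem \ref{graphs}(i) and (ii)]
By Corollary \ref{sufficient}, it suffices to verify {\bf(B)} for (i) and {\bf(C)} for (ii). Choose $\chi_i\in C_c^\infty(U_i)$, $i=1,\dots,m$, with sum $1$ near $\partial\Omega$, hence on $\partial\Omega_n$ for large $n$. Let $\varphi_n\wto\varphi$. We fix $i$ and write
$$\psi_n=(\chi_i\varphi_n)\circ\Phi_i,\qquad\tau_n(x')=\psi_n(x',\rho_{i,n}(x')),$$
with $\psi$ and $\tau$ defined in the same way from $\varphi$. The $\tau_n$ are supported in a fixed compact subset of $Q$, and $\int\chi_i\varphi_n\,d\sigma_n=\int_Q\tau_nJ_{i,n}$.

If $\|\rho_{i,n}\|_{L^\infty}<\delta$, integration along vertical segments gives
$$\|\tau_n-\psi_n(\cdot,-\delta)\|_{L^2(Q)}\leq(2\delta)^{1/2}\|\nabla\psi_n\|_{L^2}\leq C\delta^{1/2},$$
and the same bound holds for $\tau$ and $\psi$. For fixed $\delta$, the compactness of the trace on $Q\times(-1,-\delta)$ gives $\psi_n(\cdot,-\delta)\to\psi(\cdot,-\delta)$ in $L^2(Q)$. Hence
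\begin{equation}\label{traces}
\tau_n\to\tau\quad\hbox{in }L^2(Q).
\end{equation}

\emph{Proof of} {\bf(B1)}. Let the $\varphi_n$ be uniformly bounded and let $\chi\in C_c(\R^N\setminus\Gamma)$. For large $n$, the functions $(\chi\circ\phi_{i,n})\tau_n$ are supported in a fixed compact subset of $Q\setminus\Gamma_i$. They are uniformly bounded and converge in measure. On that compact set the $J_{i,n}$ converge weakly in $L^1$, so they are equi-integrable. By Egorov's theorem, the integrals of the products converge to the required limit.

\emph{Proof of} {\bf(B2)}. Now $\int_Q\tau_n^2J_{i,n}$ is bounded. Along a subsequence, $\tau_n\to\tau$ and $J_{i,n}\to\infty$ a.e. on $\Gamma_i$. By Fatou's lemma, $\tau=0$ a.e. on $\Gamma_i$. Thus $\varphi\in H_0$ by {\bf(F)(ii)}.

\emph{Proof of} {\bf(C)}. We may assume $p\leq2$. The $J_{i,n}$ are bounded in $L^p$, so they converge weakly in $L^p$. It suffices to show that $\tau_n\to\tau$ in $L^{p'}$, where $p'=p/(p-1)$. For $p=2$ this is \eqref{traces}.

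Let $N=2$ and $3/2<p<2$, and put $\theta=1-1/p$. The function $\rho=\rho_{i,n}$ is $\theta$-H\"older continuous with a constant $L$ independent of $n$. Extend it to $\R$ with the same constant, and extend $\psi_n$ by zero to its whole subgraph. For $0<t\leq1$ let $\rho^t=\rho*m_t-Lt^\theta$, where $m_t$ is a standard mollifier supported in $(-t,t)$. Then
$$0\leq\rho-\rho^t\leq2Lt^\theta,\qquad|(\rho^t)'|\leq Ct^{\theta-1}.$$
Define
$$\tau_n^t(x)=t^{-\theta}\int_0^{t^\theta}\psi_n(x,\rho^t(x)-s)\,ds .$$
The Cauchy--Schwarz inequality on vertical segments gives
$$\|\tau_n-\tau_n^t\|_{L^2(\R)}\leq Ct^{\theta/2},\qquad\|(\tau_n^t)'\|_{L^2(\R)}\leq Ct^{\theta/2-1}.$$
Hence $\|\tau_n(\cdot+t)-\tau_n\|_{L^2(\R)}\leq Ct^{\theta/2}$. So $\tau_n$ is bounded in $H^s(\R)$ for every $s<\theta/2$, and therefore in $L^r$ for $2\leq r<2/(1-\theta)=2p$. Since $p>3/2$, we have $p'<2p$. Interpolation with \eqref{traces} completes the proof.
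\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Theorem \ref{graphs}(iii)]
It suffices to consider $N\geq3$ with $1<p<2$, and $N=2$ with $p=3/2$. We attach to $\Omega$ a thin tower with a wrinkled top. Let $\Omega$ be smooth and coincide with $\{x_N<0\}$ in $(-1,1)^N$. Choose smooth functions $\alpha,\beta:\R^{N-1}\to[0,1]$ such that $\alpha=1$ on $B_1$, $\operatorname{supp}\alpha\subset B_2$, $\beta=1$ on $B_{1/2}$ and $\operatorname{supp}\beta\subset B_1$. Put
$$
s=\eps^{-(N-1)/p},\qquad h=\left\{\begin{array}{ll}1/|\log\eps|,&N\geq3\\ \eps^{1/3},&N=2,\end{array}\right.
$$
$$
\rho_\eps(x')=h\,\alpha(x'/\eps)+\frac s\lambda\,\beta(x'/\eps)\sin(\lambda x_1),
$$
where $\lambda\geq1/\eps$ is so large that $s/\lambda\leq\min\{h/2,\eps\}$. Let $\Omega_\eps$ be the smooth exterior perturbation obtained by replacing the flat part of $\partial\Omega$ by the graph of $\rho_\eps\geq0$. Then {\bf(H)} holds, and
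$$\int|\nabla\rho_\eps|^p\leq C\eps^{N-1}\big((h/\eps)^p+s^p\big)\leq C .$$
Since $p>1$ and the support of $\rho_\eps$ shrinks to a point, $\nabla\rho_\eps\to0$ in $L^1$. So {\bf(F)} and {\bf(S)} hold with $\Gamma=\emptyset$ and $\gamma=1$.

Let $v_\eps=x_N/h$ on $\Omega_\eps\setminus\Omega$ and $v_\eps=0$ on $\Omega$. On $B_{\eps/2}$ we have $\rho_\eps\geq h/2$ and $\partial_1\rho_\eps=s\cos(\lambda x_1)$. Therefore
$$\|v_\eps\|_\eps^2\leq C\eps^{N-1}/h,\qquad\int v_\eps\,d\sigma_\eps\geq c\,s\,\eps^{N-1}.$$
The functions $\varphi_\eps=v_\eps/\|v_\eps\|_\eps$ satisfy $\varphi_\eps\wto0$, while
$$\Big(\int\varphi_\eps\,d\sigma_\eps\Big)^2\geq c\,h\,\eps^{(N-1)(1-2/p)}.$$
The right hand side tends to infinity if $N\geq3$, and equals $c$ if $N=2$. Thus {\bf(C)} fails, and $\mathcal N_\eps\not\to\mathcal N_0$ by Proposition \ref{NC}(i). The attractors $\{w_\eps\}$ of the pair $(0,1)$ are not upper semicontinuous in $H^1$.
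\end{proof}

\subsection{Further examples}

\begin{example}[{\bf(S)} alone is not enough]
On a flat piece $\Sigma$ of $\partial\Omega$, take a grid of mesh $\eps$. Points have zero capacity, so there are smooth functions $0\leq\varphi_\eps\leq1$ that equal $1$ on small balls around the grid points and satisfy $\|\varphi_\eps\|_{H^1(\R^N)}\leq\eps$. Inside each ball, wrinkle the boundary, as a graph, so as to add the area $\eps^{N-1}$. Then {\bf(H)} and {\bf(S)} hold, with $\Gamma=\emptyset$, $\gamma=2$ on $\Sigma$ and $\gamma=1$ elsewhere. But $\varphi_\eps\wto0$ and $\liminf\int\varphi_\eps\,d\sigma_\eps\geq\sigma(\Sigma)$. So {\bf(B1)} fails, and $\mathcal R_\eps\not\to\mathcal R_0$ by Proposition \ref{RB}.
\end{example}

\begin{example}[No spectral convergence is needed]\label{rooms}
Suppose that $\Omega\subset\Omega_\eps$, that $|\Omega_\eps\setminus\Omega|\to0$, and that the $(N-1)$-dimensional measure of $\partial\Omega_\eps\triangle\partial\Omega$ tends to zero. The traces from $\Omega_\eps$ and from $\Omega$ agree a.e. on the common boundary. Hence the compactness of the trace on $\Omega$ gives {\bf(B)}, with $\Gamma=\emptyset$ and $\gamma=1$. This covers a small room attached to $\Omega$ by a very narrow passage. Such a room creates an additional Neumann eigenvalue of $-\Delta$ that tends to zero, and yet the attractors converge in $H^1$ for every dissipative pair.

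If $g=0$, the surface measures play no role, and Sections \ref{L1} and \ref{H1} apply with $\Gamma=\emptyset$ and every $\sigma_\eps$ replaced by zero. Thus, for homogeneous Neumann conditions, the attractors converge in $H^1$ under {\bf(D)} alone. This removes the spectral hypothesis of \cite{AC}, as far as the continuity of the attractors as sets is concerned.
\end{example}

\begin{example}[Condition {\bf(M)} cannot be omitted]\label{saddlenode}
Let $\Omega$ be the unit ball, $\Omega_\eps=(1+\eps)\Omega$, $g=1-|x|^2$ and $f=u-k(u)$. Here $k$ is smooth, equals $u(u-1)^2$ on $[-1,2]$, has the sign of $u$ elsewhere, and equals $u$ for large $|u|$. The limit problem has homogeneous Neumann conditions. Its equilibria $e$ are nonnegative by the maximum principle and satisfy $\int_\Omega k(e)=0$. So they are the constants $0$ and $1$, the latter being a saddle-node.

Each equilibrium $e_\eps$ of \eqref{P} satisfies $\int k(e_\eps)=\int g\,d\sigma_\eps<0$, so it takes negative values. After rescaling to $\Omega$, the $e_\eps$ are bounded in a H\"older space, and their limits are equilibria of \eqref{P0}. Hence they all tend uniformly to $0$, and the equation gives $V_\eps(e_\eps)\to0$. The maximum of $V_\eps$ on $\A_\eps$ is attained at an equilibrium, so it tends to zero. On the other hand, $V_0(1)=|\Omega|\int_0^1k>0$. Therefore $1\in\A_0$ is not an $E$-limit in $H^1$ of points of $\A_\eps$. Lower semicontinuity fails, although the deformation is smooth and there are only two limit equilibria.
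\end{example}

\begin{thebibliography}{99}

\bibitem{AAB} G. S. Arag\~ao, J. M. Arrieta, S. M. Bruschi, Continuity of attractors of parabolic equations with nonlinear boundary conditions and rapidly varying boundaries. The case of a Lipschitz deformation, \emph{J. Differential Equations} 429 (2025); arXiv:2404.18836.

\bibitem{AB0} J. M. Arrieta, S. M. Bruschi, Rapidly varying boundaries in equations with nonlinear boundary conditions. The case of a Lipschitz deformation, \emph{Math. Models Methods Appl. Sci.} 17 (2007), 1555--1585.

\bibitem{AB1} J. M. Arrieta, S. M. Bruschi, Very rapidly varying boundaries in equations with nonlinear boundary conditions. The case of a non uniformly Lipschitz deformation, \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010), 327--351.

\bibitem{AC} J. M. Arrieta, A. N. Carvalho, Spectral convergence and nonlinear dynamics of reaction-diffusion equations under perturbations of the domain, \emph{J. Differential Equations} 199 (2004), 143--178.

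\bibitem{ACB} J. M. Arrieta, A. N. Carvalho, A. Rodr\'iguez-Bernal, Attractors of parabolic problems with nonlinear boundary conditions. Uniform bounds, \emph{Comm. Partial Differential Equations} 25 (2000), 1--37.

\bibitem{BP} P. S. Barbosa, A. L. Pereira, Continuity of attractors for $C^1$ perturbations of a smooth domain, \emph{Electron. J. Differential Equations} 2020, No. 97, 1--31.

\bibitem{BLZ} P. W. Bates, K. Lu, C. Zeng, Existence and persistence of invariant manifolds for semiflows in Banach space, \emph{Mem. Amer. Math. Soc.} 135 (1998), no. 645.

\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{BGT} D. Bucur, A. Giacomini, P. Trebeschi, The Robin-Laplacian problem on varying domains, \emph{Calc. Var. Partial Differential Equations} 55 (2016).

\bibitem{CP} A. N. Carvalho, S. Piskarev, A general approximation scheme for attractors of abstract parabolic problems, \emph{Numer. Funct. Anal. Optim.} 27 (2006), 785--829.

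\bibitem{DG} G. Dal Maso, A. Garroni, New results on the asymptotic behavior of Dirichlet problems in perforated domains, \emph{Math. Models Methods Appl. Sci.} 4 (1994), 373--407.

\bibitem{DD} E. N. Dancer, D. Daners, Domain perturbation for elliptic equations subject to Robin boundary conditions, \emph{J. Differential Equations} 138 (1997), 86--132.

\bibitem{Hal} J. K. Hale, \emph{Asymptotic Behavior of Dissipative Systems}, Amer. Math. Soc., 1988.

\bibitem{HR} J. K. Hale, G. Raugel, Lower semicontinuity of attractors of gradient systems and applications, \emph{Ann. Mat. Pura Appl.} 154 (1989), 281--326.

\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HRT} M. Hinz, A. Rozanova-Pierrat, A. Teplyaev, Boundary value problems on non-Lipschitz uniform domains: stability, compactness and the existence of optimal shapes, arXiv:2111.01280.

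\bibitem{KR} L. Kapitanski, I. Rodnianski, Shape and Morse theory of attractors, \emph{Comm. Pure Appl. Math.} 53 (2000), 218--242.

\bibitem{Kos} I. N. Kostin, Lower semicontinuity of a non-hyperbolic attractor, \emph{J. London Math. Soc.} 52 (1995), 568--582.

\bibitem{Nit} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, \emph{J. Differential Equations} 251 (2011), 860--880.

\bibitem{Per} A. L. Pereira, Uniform $L^\infty$-boundedness and upper semicontinuity of global attractors for reaction--diffusion equations with Neumann boundary conditions on uniform Jones domains, arXiv:2607.08061.

\bibitem{Ryb} K. P. Rybakowski, \emph{The Homotopy Index and Partial Differential Equations}, Springer, 1987.

\bibitem{Spa} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
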